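\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{qn}[Thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ann}{\mathbf{r}}
\newenvironment{txitemize}{\begin{itemize}[leftmargin=7mm,itemsep=1mm]}{\end{itemize}}
\newenvironment{thmenumrom}{\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}
\newenvironment{thmenumarab}{\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\arabic*)}]}{\end{enumerate}}

\begin{document}

\title{Coherency for Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

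\begin{abstract}
A monoid is \emph{right coherent} if finite presentability of its right acts is inherited by finitely generated subacts. We determine all Artin monoids with this property. An Artin monoid is right coherent if and only if the corresponding Artin group is coherent in the sense of group theory, and if and only if its algebra over a field is a coherent ring. In particular, the monoid of positive braids on $n$ strands is coherent exactly when $n\leq 3$. On the way we show that right coherency is preserved by free products, and by amalgamation along a right noetherian submonoid over which both factors are free.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Three finiteness conditions in algebra go by the name of coherency. A ring is right coherent if its finitely generated right ideals are finitely presented as modules. A group is coherent if its finitely generated subgroups are finitely presented as groups. The third condition concerns a monoid $S$ and its \emph{right acts}, that is, the sets on which $S$ acts from the right. One calls $S$ \emph{right coherent} if, whenever $A$ is a finitely presented right $S$-act, each finitely generated subact of $A$ is again finitely presented. A monoid satisfying this condition and its left-handed dual is \emph{coherent}. By a theorem of Wheeler \cite{wheeler}, $S$ is right coherent precisely when the theory of right $S$-acts has a model companion.

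On the face of it, the condition for monoids has nothing to do with the one for groups, since \emph{every} group is coherent when regarded as a monoid \cite{gould}. The purpose of this paper is to show that for Artin monoids all three conditions nevertheless agree. To avoid ambiguity, the phrase `coherent group' will always carry its group theoretic meaning.

Right coherency has proved hard to decide even for familiar monoids. Free commutative monoids were shown to be coherent by Gould \cite{gould}, and free monoids, more than twenty years later, by Gould, Hartmann and Ru\v{s}kuc \cite{GHR}. Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab \cite{DGHRZ} began a systematic study of the behaviour of coherency under constructions, and found that the direct square of the free monoid of rank three is not coherent. All three results concern Artin monoids. These are the monoids given by a set of generators, some pairs of which satisfy a relation $xyx\cdots=yxy\cdots$ with sides of equal length. The class also contains the trace monoids and the monoids of positive braids.

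The general obstructions to coherency found since then do not apply to this class. Brookes, Gould and Ru\v{s}kuc \cite{BGR} exhibit a semigroup that embeds in no right coherent monoid, and Gould and Johnson \cite{GJ} describe a forbidden configuration involving idempotents. Artin monoids, however, embed in groups \cite{paris}. Nor can an obstruction come from right ideals alone: an Artin monoid is cancellative and has least common multiples whenever it has common multiples, so it is weakly right coherent in the sense of \cite{DGM}.

For Artin \emph{groups} the classification is known. Droms \cite{droms} dealt with the right-angled case, Gordon \cite{gordon} reduced the general problem to a single group, and Wise \cite{wise} settled that group. The answer is a list of forbidden subgraphs, which we recall in Section~\ref{sec:prelim} with the other background material.

Section~\ref{sec:amalgams} concerns arbitrary monoids. It contains an analogue for acts of the combination theorems of Karrass and Solitar \cite{KS} for groups and of \AA berg \cite{aberg} for rings:

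\begin{txitemize}
\item If two right coherent monoids are free over a common right noetherian submonoid, then their amalgamated free product is right coherent. In particular, free products preserve right coherency (Theorem~\ref{thm:amalgam} and Corollary~\ref{cor:free}).
\end{txitemize}

In Section~\ref{sec:artin} we state the main result, whose proof occupies the rest of the paper:

\begin{txitemize}
\item An Artin monoid is right coherent if and only if its Artin group is a coherent group, and if and only if its algebra over a field is a right coherent ring (Theorem~\ref{thm:main}).
\end{txitemize}

The positive direction is proved in that section. For the negative direction we construct a finitely presented act witnessing incoherency for each forbidden subgraph. In Section~\ref{sec:small} this is done using finitely many copies of $\Z$. Section~\ref{sec:large} treats the hardest case, that of a cycle in which no two generators commute. There we glue together coset spaces of two dihedral Artin groups, and use relations that do not preserve length. Section~\ref{sec:algebras} deals with algebras, completes the proof and records some consequences:

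\begin{txitemize}
\item The monoid of positive braids on $n$ strands is coherent if and only if $n\leq 3$ (Corollary~\ref{cor:braid}).
\item A direct product of two coherent Artin monoids is coherent if and only if one of them is commutative (Corollary~\ref{cor:product}).
\end{txitemize}

The theorem of Gordon and Wise is used only to translate our condition on graphs into a statement about groups. The classification of the monoids and of their algebras is independent of it.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be a monoid. All acts are right acts, and may be empty. Submonoids contain the identity of the ambient monoid. We write $\langle R\rangle$ for the congruence on an act generated by a set of pairs $R$. Distinct elements $p,q$ are related by $\langle R\rangle$ exactly when there is an \emph{$R$-sequence}
\[
p=u_1t_1,\quad v_1t_1=u_2t_2,\quad \dots,\quad v_nt_n=q,
\]
where $t_i\in S$ and either $(u_i,v_i)$ or $(v_i,u_i)$ lies in $R$. The act with \emph{presentation} $\langle Y\mid R\rangle$ is the quotient of the free act $Y\times S$ by $\langle R\rangle$. If this act is finitely presented and $Y$ is finite, then $R$ may be replaced by one of its finite subsets.

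For a right congruence $\rho$ on $S$ and $a\in S$, the \emph{annihilator} of the element $a\rho$ of $S/\rho$ is the right congruence $\ann(a\rho)=\{(u,v): au\mathrel{\rho}av\}$.

\begin{Thm}[{\cite[Corollary 3.4]{gould}}]\label{thm:gould}
A monoid $S$ is right coherent if and only if, for each finitely generated right congruence $\rho$ on $S$ and all $a,b\in S$, the subact $(a\rho)S\cap(b\rho)S$ and the right congruence $\ann(a\rho)$ are finitely generated.
\end{Thm}

A monoid $U$ is \emph{right noetherian} if all its right congruences are finitely generated. In that case every finitely generated $U$-act is finitely presented and has only finitely generated subacts; see \cite{normak}. Indeed, Rees congruences show that the right ideals of $U$ are finitely generated, which gives the second assertion. The first follows by induction on the number of generators, since the union of two finitely presented subacts with finitely generated intersection is finitely presented. In particular $U$ is right coherent. By R\'edei's theorem \cite{redei}, finitely generated commutative monoids are right noetherian.

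By a \emph{graph} we mean a finite simple graph $\Gamma$ in which each edge $\{x,y\}$ carries an integer label $m(x,y)\geq 2$. We put $m(x,y)=\infty$ if $x$ and $y$ are distinct and not adjacent. An edge is \emph{large} if its label is at least $3$. Let $[x,y]_n$ denote the alternating word $xyx\cdots$ of length $n$. The \emph{Artin monoid} $A^+(\Gamma)$ is generated by the vertices of $\Gamma$, subject to one relation
\[
[x,y]_{m(x,y)}=[y,x]_{m(x,y)}
\]
for each edge $\{x,y\}$. The common value of the two sides is denoted by $\Delta_{xy}$. The \emph{Artin group} $A(\Gamma)$ is the group with the same presentation.

The relations preserve both the length of a word and the set of letters occurring in it. Hence elements of $A^+(\Gamma)$ have a well defined length. Moreover, for an induced subgraph $\Lambda$, the monoid $A^+(\Lambda)$ is a submonoid of $A^+(\Gamma)$ which contains all factors of its elements. We need the following classical facts.

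\begin{Lem}[\cite{BS}]\label{lem:BS}
\begin{thmenumrom}
\item The monoid $A^+(\Gamma)$ is cancellative. If an element is left divisible by two distinct vertices $x,y$, then $x$ and $y$ are adjacent and the element is left divisible by $\Delta_{xy}$.
\item If $\Gamma$ is a single edge $\{x,y\}$, then $A^+(\Gamma)$ embeds in $A(\Gamma)$, conjugation by $\Delta_{xy}$ permutes $\{x,y\}$, and $\Delta_{xy}^2$ is central.
\end{thmenumrom}
\end{Lem}

The monoids and groups in (ii) are called \emph{dihedral} Artin monoids and groups.

\begin{Def}\label{def:admissible}
A graph is \emph{admissible} if it has no induced subgraph of any of the following types:
\begin{enumerate}[leftmargin=13mm,itemsep=1mm,label=\textup{(F\arabic*)}]
\item a cycle of length at least $4$, with any labels;
\item a triangle with at least two large edges;
\item a graph on four vertices $a,b,c,d$ with $3\leq m(a,b),m(c,d)\leq\infty$, and with $m(x,y)=2$ for all $x\in\{a,b\}$ and $y\in\{c,d\}$.
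\end{enumerate}
\end{Def}

\begin{Thm}[\cite{gordon,wise}]\label{thm:GW}
The group $A(\Gamma)$ is coherent if and only if $\Gamma$ is admissible.
\end{Thm}

\section{Amalgamated free products}\label{sec:amalgams}

In this section we give one way of passing right coherency down to a submonoid, and one way of passing it up. Both depend on the following notion.

\begin{Def}
A monoid $S$ is \emph{free over} a submonoid $U$ if there is a set $T\subseteq S$ containing $1$, called a \emph{basis}, such that each element of $S$ is uniquely of the form $ut$ with $u\in U$ and $t\in T$.
\end{Def}

In this situation any $U$-act $X$ gives rise to an $S$-act $X\otimes S$, with underlying set $X\times T$ and action
\[
(x,t)s=(xu,t'),\qquad\text{where } ts=ut',\ u\in U,\ t'\in T.
\]
We identify $X$ with the $U$-subact $X\times\{1\}$. A $U$-morphism $\varphi$ from $X$ to an $S$-act extends uniquely to an $S$-morphism on $X\otimes S$, namely $(x,t)\mapsto(x\varphi)t$. Thus a presentation of $X$ over $U$ is also a presentation of $X\otimes S$ over $S$. If $X'$ is a subact of $X$, then $X'\otimes S$ is a subact of $X\otimes S$.

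\begin{Prop}\label{prop:descent}
If $S$ is right coherent and free over $U$, then $U$ is right coherent.
\end{Prop}

\begin{proof}
Let $B$ be a finitely generated subact of a finitely presented $U$-act $A$, and take a presentation $\langle Y\mid R\rangle$ of $B$ with $Y$ finite. The $S$-act $B\otimes S$ is a finitely generated subact of the finitely presented act $A\otimes S$. It is therefore presented by $\langle Y\mid R'\rangle$ for some finite $R'\subseteq R$. Let $B'$ be the $U$-act $\langle Y\mid R'\rangle$. The natural surjection $B'\to B$ is the restriction of an isomorphism $B'\otimes S\to B\otimes S$, so it is injective.
\end{proof}

Now let $U$ be a common submonoid of $S_1$ and $S_2$. The \emph{amalgamated free product} $S=S_1*_US_2$ is the pushout of the two inclusions. An $S$-act is the same thing as a set with an action of $S_1$ and an action of $S_2$ that agree on $U$.

\begin{Thm}\label{thm:amalgam}
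Suppose that $S_1$ and $S_2$ are right coherent and free over $U$, and that $U$ is right noetherian. Then $S=S_1*_US_2$ is right coherent.
\end{Thm}

An \emph{amalgam} is a pair $(A_1,A_2)$, where $A_i$ is an $S_i$-act and $A_0=A_1\cap A_2$ is a $U$-subact of both, on which the two actions of $U$ agree. Its \emph{universal act} $P(A_1,A_2)$ is the $S$-act which is universal for pairs of $S_i$-morphisms from the $A_i$ to an $S$-act that agree on $A_0$. We build it by alternating free extensions, a device familiar from the theory of semigroup amalgams \cite{renshaw}.

\begin{Lem}\label{lem:amalgam}
Suppose that $S_1$ and $S_2$ are free over $U$, and let $(A_1,A_2)$ be an amalgam.
\begin{thmenumrom}
\item The natural map $A_1\cup A_2\to P(A_1,A_2)$ is injective.
\item If $B_i$ is an $S_i$-subact of $A_i$ for $i=1,2$, and $B_1\cap A_0=B_2\cap A_0$, then the natural map $P(B_1,B_2)\to P(A_1,A_2)$ is injective.
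\end{thmenumrom}
\end{Lem}

\begin{proof}
Let $T_i$ be a basis of $S_i$ over $U$. Suppose that $X$ is a $U$-act, and that $C$ is a subact on which the action of $U$ has been extended to $S_i$. In $X\otimes S_i$, identify two elements of the subact $C\otimes S_i$ whenever they have the same image under the $S_i$-morphism $(c,t)\mapsto ct$. The result is an $S_i$-act
\[
\Phi_i(X,C)=C\cup\bigl((X\setminus C)\times T_i\bigr),
\]
which contains $X$ as a $U$-subact and $C$ as an $S_i$-subact. Two properties follow directly from the definition.
\begin{enumerate}[leftmargin=10mm,itemsep=1mm,label=\textup{(\alph*)}]
\item A $U$-morphism from $X$ to an $S_i$-act whose restriction to $C$ is an $S_i$-morphism extends uniquely to an $S_i$-morphism on $\Phi_i(X,C)$.
\item If $X'$ is a $U$-subact of $X$ and $X'\cap C$ is an $S_i$-subact of $C$, then $\Phi_i(X',X'\cap C)$ is an $S_i$-subact of $\Phi_i(X,C)$, and it meets $X$ in $X'$.
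\end{enumerate}

Put $X_0=A_1\cup A_2$, $X_1=\Phi_1(X_0,A_1)$ and $X_2=\Phi_2(X_1,A_2)$. For $n\geq3$ put $X_n=\Phi_i(X_{n-1},X_{n-2})$, where $i\equiv n\pmod 2$. This gives an ascending chain of $U$-acts, in which $X_1,X_3,\dots$ is a chain of $S_1$-acts and $X_2,X_4,\dots$ is a chain of $S_2$-acts. The union is therefore an $S$-act. By (a) it is $P(A_1,A_2)$, and (i) follows.

For (ii), construct $X'_0,X'_1,\dots$ in the same way from $(B_1,B_2)$. The hypothesis gives $X'_0\cap A_i=B_i$ for $i=1,2$. Induction using (b) now shows, for all $n\geq 1$, that $X'_n$ is a subact of $X_n$ and $X'_n\cap X_{n-1}=X'_{n-1}$. Taking unions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}]
Let $B$ be a finitely generated subact of a finitely presented $S$-act $A$. Every element of $S$ is a product of elements of $S_1$ and $S_2$. By introducing generators for finitely many partial products, we obtain a finite presentation $\langle Y\mid R_1\cup R_2\rangle$ of $A$ in which $R_i$ involves only elements of $S_i$, and such that $B$ is generated by the image of a subset of $Y$.

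Let $A_0$ be the $U$-subact of $A$ generated by the image of $Y$. As $U$ is right noetherian, $A_0$ has a finite presentation $\langle Y\mid R_0\rangle$. Let $A_i$ be the $S_i$-act $\langle Y\mid R_0\cup R_i\rangle$. The composite of the natural maps $A_0\to A_i\to A$ is the inclusion, so $A_0$ embeds in $A_i$. We may thus regard $(A_1,A_2)$ as an amalgam with intersection $A_0$. Its universal act is $\langle Y\mid R_0\cup R_1\cup R_2\rangle=A$, and by Lemma~\ref{lem:amalgam}(i) both $A_i$ are contained in $A$.

Put $B_0=B\cap A_0$. Since $U$ is right noetherian, the $U$-act $B_0$ has a finite generating set $Z$. Then $B_i=ZS_i$ is a finitely generated subact of $A_i$, so it has a finite presentation $\langle Z\mid Q_i\rangle$ over $S_i$. From $B_0\subseteq B_i\subseteq B$ we obtain $B_i\cap A_0=B_0$. By Lemma~\ref{lem:amalgam}(ii), the act $P(B_1,B_2)$ is isomorphic to its image in $A$, which is $B_0S=B$. Finally, $P(B_1,B_2)$ has the finite presentation $\langle Z\mid Q_1\cup Q_2\rangle$, because two morphisms agree on $B_0$ as soon as they agree on $Z$.
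\end{proof}

\begin{Cor}\label{cor:free}
A free product of two monoids is right coherent if and only if both factors are right coherent.
\end{Cor}

\begin{proof}
For one direction take $U=\{1\}$. For the other, the factors are retracts of the free product, and retracts inherit right coherency by \cite[Theorem 6.3]{GH}.
\end{proof}

\section{Artin monoids}\label{sec:artin}

We can now state our main result.

\begin{Thm}\label{thm:main}
The following are equivalent for a graph $\Gamma$ and a field $K$:
\begin{thmenumarab}
\item the monoid $A^+(\Gamma)$ is right coherent;
\item the monoid $A^+(\Gamma)$ is coherent;
\item the ring $K[A^+(\Gamma)]$ is right coherent;
\item the group $A(\Gamma)$ is coherent;
\item the graph $\Gamma$ is admissible.
\end{thmenumarab}
\end{Thm}

The proof is arranged as follows:
\begin{txitemize}
\item Proposition~\ref{prop:positive} shows that (5) implies (1).
\item Propositions~\ref{prop:F3}, \ref{prop:two}, \ref{prop:33} and \ref{prop:large} show that (1) fails for the graphs of types (F1)--(F3).
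\item Lemma~\ref{lem:linear} and Proposition~\ref{prop:algebra} bring in condition (3).
\end{txitemize}

The first lemma is well known; we include the short argument.

\begin{Lem}\label{lem:parabolic}
If $\Lambda$ is an induced subgraph of $\Gamma$, then $A^+(\Gamma)$ is free over $A^+(\Lambda)$.
\end{Lem}

\begin{proof}
Let $T$ consist of the elements that are not left divisible by any vertex of $\Lambda$. By induction on length, every element can be written as $ut$ with $u\in A^+(\Lambda)$ and $t\in T$. Suppose that $s=ut=u't'$ are two such expressions. We show by induction on the length of $s$ that they coincide. If one of $u,u'$ is $1$ then so is the other. Otherwise write $u=xv$ and $u'=yv'$ with $x,y$ vertices of $\Lambda$. If $x=y$, we cancel this letter. If $x\neq y$, then Lemma~\ref{lem:BS} gives $s=\Delta_{xy}u''t''$ for some $u''\in A^+(\Lambda)$ and $t''\in T$. Cancelling $x$ and applying the inductive hypothesis yields $t=t''$ and $u=\Delta_{xy}u''$. Cancelling $y$ yields the same for $t'$ and $u'$.
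\end{proof}

\begin{Lem}\label{lem:complete}
If $\Gamma$ is complete and admissible, then $A^+(\Gamma)$ is right coherent.
\end{Lem}

\begin{proof}
Two large edges with a common vertex would give a subgraph of type (F2). In the absence of these, two disjoint large edges would give one of type (F3). So $\Gamma$ has at most one large edge. If it has none, then $A^+(\Gamma)$ is commutative and hence right noetherian. Otherwise $A^+(\Gamma)=D\times C$, where $C$ is a free commutative monoid of finite rank and $D$ is the dihedral Artin monoid of an edge $\{x,y\}$ with some label $m$.

Let $\widehat D$ be the semidirect product of $D$ with the group $\{1,\sigma\}$, where $\sigma$ interchanges $x$ and $y$. Put $\alpha=x\sigma$, so that $x=\alpha\sigma$ and $y=\sigma\alpha$. Using only $\sigma^2=1$, we find that $[x,y]_m=\alpha^m\sigma^m$ and $[y,x]_m=\sigma\alpha^m\sigma^{m+1}$. Thus $\widehat D$ has the monoid presentation
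\begin{equation}\label{eq:Dhat}
\langle\alpha,\delta,\sigma\mid \alpha^m=\delta,\ \sigma^2=1,\ \sigma\delta=\delta\sigma\rangle.
\end{equation}
Writing $w^*=\{1,w,w^2,\dots\}$, we deduce that $\widehat D\times C=S_1*_US_2$, where
\[
S_1=\alpha^*\times C,\qquad S_2=\delta^*\times\{1,\sigma\}\times C,\qquad U=\delta^*\times C.
\]
These three monoids are finitely generated and commutative. The monoids $S_1$ and $S_2$ are free over $U$, with bases $\{1,\alpha,\dots,\alpha^{m-1}\}$ and $\{1,\sigma\}$. By Theorem~\ref{thm:amalgam}, $\widehat D\times C$ is right coherent. It is free over $D\times C$ with basis $\{1,\sigma\}$, so Proposition~\ref{prop:descent} applies.
\end{proof}

For graphs that are not complete we use Dirac's decomposition along a minimal separating set \cite{dirac}, as Droms and Gordon did for groups.

\begin{Prop}\label{prop:positive}
If $\Gamma$ is admissible, then $A^+(\Gamma)$ is right coherent.
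\end{Prop}

\begin{proof}
We use induction on the number of vertices. By Lemma~\ref{lem:complete} we may assume that $\Gamma$ has two non-adjacent vertices. Let $\Sigma$ be a minimal, possibly empty, set of other vertices whose removal leaves these two in different components $\Omega$ and $\Omega'$. By minimality, every vertex of $\Sigma$ has neighbours in both $\Omega$ and $\Omega'$.

We show that $m(a,b)=2$ for distinct $a,b\in\Sigma$. Choose a shortest path from $a$ to $b$ whose interior is non-empty and lies in $\Omega$, and likewise for $\Omega'$. If $a$ and $b$ were not adjacent, the two paths would form a subgraph of type (F1). So they are adjacent, and each path together with the edge $\{a,b\}$ is an induced cycle. Hence the paths have single interior vertices $c\in\Omega$ and $d\in\Omega'$, and $m(c,d)=\infty$. If $\{a,b\}$ were large, the exclusion of (F2) would force the other four edges among $a,b,c,d$ to have label $2$, giving a subgraph of type (F3).

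Let $\Gamma_1$ be the subgraph induced on $\Omega\cup\Sigma$, and $\Gamma_2$ the subgraph induced on the complement of $\Omega$. Both are admissible and smaller than $\Gamma$, and every edge of $\Gamma$ lies in one of them. Therefore
\begin{equation}\label{eq:split}
A^+(\Gamma)=A^+(\Gamma_1)*_{A^+(\Sigma)}A^+(\Gamma_2),
\end{equation}
where $A^+(\Sigma)$ is finitely generated and commutative. The result follows from Lemma~\ref{lem:parabolic} and Theorem~\ref{thm:amalgam}.
\end{proof}

\section{Direct products, and cycles with small labels}\label{sec:small}

In this section and the next, $S=A^+(\Gamma)$ for one of the graphs $\Gamma$ listed in Definition~\ref{def:admissible}. In each case we give a finitely generated right congruence $\rho$ that violates Theorem~\ref{thm:gould}. To show that certain elements are $\rho$-related we use the following lemma.

\begin{Lem}\label{lem:powers}
Let $\rho$ be a right congruence on a monoid. If $u\mathrel{\rho}v$ and $uv=vu$, then $u^n\mathrel{\rho}v^n$ for all $n\geq 1$.
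\end{Lem}

\begin{proof}
Inductively, $u^{n+1}\mathrel{\rho}vu^n=u^nv\mathrel{\rho}v^{n+1}$.
\end{proof}

To show that elements are not $\rho$-related we use \emph{partial actions}. A partial action of $S$ on a set $E$ assigns a partial map of $E$ to each vertex of $\Gamma$, in such a way that the two sides of each defining relation induce the same partial map. In particular the two sides must have the same domain. Adjoining a fixed point $0$ to receive all undefined values makes $E\cup\{0\}$ an $S$-act. If $e\in E$ satisfies $eu=ev$ for all generating pairs $(u,v)$ of $\rho$, then $s\rho\mapsto es$ is a well defined $S$-morphism $S/\rho\to E\cup\{0\}$.

A graph of type (F3) defines a direct product, and our treatment of it adapts \cite[Example 6.2]{DGHRZ}.

\begin{Prop}\label{prop:F3}
If $\Gamma$ is of type \textup{(F3)}, then $S$ is not right coherent.
\end{Prop}

\begin{proof}
Let $E$ be the set of pairs $(n,I)$ with $n\in\Z$ and $I\subseteq\{b,d\}$. Put
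\begin{align*}
(n,I)a&=(n+1,I),& (n,I)b&=(n,I\cup\{b\}) &&\text{if } b\notin I,\\
(n,I)c&=(n+1,I),& (n,I)d&=(n,I\cup\{d\}) &&\text{if } d\notin I.
\end{align*}
Here and below, values that are not listed are undefined. The partial maps $a,b$ commute with $c,d$. The words $ba$ and $dc$ are nowhere defined, so neither are the sides of any relation between $a$ and $b$, or between $c$ and $d$. Hence this is a partial action.

Let $\rho=\langle(a,c)\rangle$ and $B=(b\rho)S\cap(d\rho)S$. By Lemma~\ref{lem:powers},
\[
da^nb=a^nbd\mathrel{\rho}c^nbd=bc^nd,
\]
so $(a^nbd)\rho\in B$ for all $n\geq1$. The image of $B$ under $s\rho\mapsto(0,\emptyset)s$ therefore contains infinitely many points $(n,\{b,d\})$. All of its non-zero elements have this form, and every vertex sends such a point to $0$. So the image is not finitely generated, and neither is $B$.
\end{proof}

The remaining graphs are cycles, and we fix some notation for them. Let the vertices of $\Gamma$, in cyclic order, be
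\[
b,\ a=a_1,\ a_2,\ \dots,\ a_k=c\qquad(k\geq2).
\]
Let $R$ be the finite set of all pairs $(x^{2m(x,y)},\Delta_{xy}^2)$, where $x$ and $y$ are consecutive vertices, in either order, of the path $a_1,\dots,a_k$. Let $N$ be the set of positive multiples of $4\prod_{i<k}m(a_i,a_{i+1})$. Since $\Delta_{xy}^2$ commutes with $x$ and $y$, Lemma~\ref{lem:powers} shows that any right congruence $\rho$ containing $R$ satisfies
\begin{equation}\label{eq:line}
a^n\mathrel{\rho}c^n\qquad\text{for all }n\in N.
\end{equation}
Each partial action below contains a copy of $\Z$ on which all of $a_1,\dots,a_k$ act as $n\mapsto n+1$. This is the action on the cosets of the kernel studied, in the right-angled case, in \cite{droms,BB}. The two members of a pair in $R$ have the same length, so they act in the same way on that copy.

\begin{Prop}\label{prop:two}
Suppose that $m(a,b)=2$. If $k=2$, suppose also that the other two edges are large. Then $S$ is not right coherent.
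\end{Prop}

\begin{proof}
Put $m=m(b,c)$ and write $[b,c]_m=s_1s_2\cdots s_m$, where the $s_j$ are letters. Let $w=s_2\cdots s_{m-1}$, which is empty if $m=2$. On $E=\Z\times\{0,\dots,m-1\}$ define
\begin{align*}
(n,0)a_i&=(n+1,0)\quad(1\leq i\leq k), & (n,1)a&=(n+1,1),\\
(n,j-1)s_j&=(n,j)\quad(1\leq j<m), & (n,m-1)s_m&=(n+1,m-1).
\end{align*}
We call the second coordinate of a point its \emph{level}. At $(n,0)$ both sides of every defining relation are defined and agree. This is clear for the relations among the $a_i$. The words $ab$ and $ba$ both lead to $(n+1,1)$, while $[b,c]_m$ and $[c,b]_m$ both lead to $(n+1,m-1)$.

At a point of positive level, no side of a defining relation is defined. Indeed, if $m=2$ then only words in $a$ and $c$ are defined there; in this case $k\geq3$, so $a$ and $c$ are not adjacent. If $m\geq3$, then each word defined there is a factor of some $a^iws_m^j$. Such a word involves only $a,b,c$, contains none of $ab$, $ba$, $ca$, and has no alternating factor in $b,c$ of length $m$. When $k=2$, both sides of the relation between $a$ and $c$ contain $ca$, since that edge is large. Thus we have a partial action.

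Let $W$ be the set of elements of $S$ that are defined at $(0,1)$. Levels never decrease, so no relation can be applied to a word representing an element of $W$. Each element of $W$ is therefore represented by a unique word.

Let $\rho=\langle R\rangle$. The morphism $s\rho\mapsto(0,0)s$ shows that $W$ is a union of $\ann(b\rho)$-classes. Also, $\ann(b\rho)$-related elements have equal length. For $n\in N$, the relation $c(bw)=(bw)s_m$ and \eqref{eq:line} give
\[
ba^nw=a^nbw\mathrel{\rho}c^nbw=bws_m^n.
\]
Hence $a^nw$ and $ws_m^n$ are $\ann(b\rho)$-related elements of $W$, and their last letters differ.

Suppose that $\ann(b\rho)$ has a finite generating set $Y$. Choose $n\in N$ greater than the lengths of all elements occurring in $Y$. A $Y$-sequence starting at $a^nw$ stays in $W$, and each step replaces a proper prefix by another of the same length. So the last letter never changes, and the sequence cannot reach $ws_m^n$. This is a contradiction.
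\end{proof}

One family of triangles needs a separate construction.

\begin{Prop}\label{prop:33}
Suppose that $k=2$, $m(a,b)=m(b,c)=3$ and $m(a,c)\geq3$. Then $S$ is not right coherent.
\end{Prop}

\begin{proof}
Put $\Delta=\Delta_{ac}$, and let $Q$ be the set of left divisors of $\Delta$. It consists of $1$, $\Delta$ and the elements $[a,c]_j$ and $[c,a]_j$ with $0<j<m(a,c)$. On $E=\Z\times(Q\cup\{*\})$ define, for $x\in\{a,c\}$,
\begin{align*}
(n,*)x&=(n+1,*), & (n,q)x&=(n,qx)\quad\text{if } q,qx\in Q,\\
(n,*)b&=(n,1), & (n,x)b&=(n+1,x).
\end{align*}
Again we call the second coordinate the level. The two words for $\Delta$ are defined precisely at levels $*$ and $1$, where they agree. Both $aba$ and $bab$ send $(n,*)$ to $(n+1,a)$. Apart from $*$, the only level at which $ba$ is defined is $c$. The letter $a$ never leads to level $c$, and $b$ is undefined at level $ca$. So $aba$ and $bab$ are defined only at level $*$. The relation between $b$ and $c$ is symmetric, and we have a partial action.

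Let $\rho=\langle R\rangle$ and $B=\bigl((ba)\rho\bigr)S\cap\bigl((bc)\rho\bigr)S$. Since $a^nba=bab^n$, we have $a^nb\Delta\in baS$, and similarly $c^nb\Delta\in bcS$. By \eqref{eq:line}, $(a^nb\Delta)\rho\in B$ for all $n\in N$. Thus the image of $B$ under $s\rho\mapsto(0,*)s$ contains infinitely many points $(n,\Delta)$. All its non-zero elements have level $\Delta$, because no other element of $Q$ is left divisible by both $a$ and $c$. Every vertex sends such a point to $0$, so $B$ is not finitely generated.
\end{proof}

\section{Cycles with large labels}\label{sec:large}

We keep the notation for cycles from Section~\ref{sec:small}. The aim of this section is to prove the following.

\begin{Prop}\label{prop:large}
Suppose that the edges $\{a,b\}$ and $\{b,c\}$ are large. If $k=2$, suppose also that $m(b,c)\geq4$ and $m(a,c)\geq4$. Then $S$ is not right coherent.
\end{Prop}

The idea is to make $b^4$ fix the generator of a monogenic act. The element $\Delta_{ab}^2$ carries this property along the powers of $a$, and \eqref{eq:line} transfers it to powers of $c$. The element $\Delta_{bc}^2$ then carries it into a subact. There, as we shall see, the resulting relations no longer follow from finitely many.

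We first need some facts about a dihedral Artin group $G$, with generators $x,y$ and label $m\geq 3$. Write $D\subseteq G$ for its Artin monoid and $\Delta=\Delta_{xy}$. For a positive word $v$, let $\overline v$ be the positive word obtained by conjugating each letter by $\Delta$. Call a freely reduced word in $x^{\pm1},y^{\pm1}$ \emph{tame} if neither it nor its inverse has a factor $[x,y]_m$ or $[y,x]_m$. The next lemma is a form of the usual normal form calculation in $G$; compare \cite{MM}.

\begin{Lem}\label{lem:tame}
No tame word represents an element of $\Delta D$, and no non-empty tame word represents a power of $\Delta$.
\end{Lem}

\begin{proof}
The empty word is dealt with by considering length. Cut a non-empty tame word $w$ into \emph{blocks}, that is, maximal factors which are positive alternating words or inverses of such words. Each block has length less than $m$. Define
\[
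\pi(x)=\pi(y^{-1})=x,\qquad \pi(y)=\pi(x^{-1})=y.
\]
As $w$ is freely reduced, $\pi$ takes the same value on the last letter of a block and on the first letter of the next block.

Consider a negative block $u^{-1}$. There is a non-empty alternating word $v$, of length less than $m$, with $uv=\Delta$. Then also $\overline vu=\Delta$. The only positive words representing $\Delta$ are the two alternating ones. It follows that the first letter of $v$ is the $\pi$-image of the first letter of $u^{-1}$, and the last letter of $\overline v$ is the $\pi$-image of the last letter of $u^{-1}$.

We show by induction on the number of blocks that $w=\Delta^{-r}p$ in $G$, where $r\geq0$ and $p$ is a positive tame word ending in the $\pi$-image of the last letter of $w$. A single block is either positive, or equal to $\Delta^{-1}\overline v$ as above. If we append a positive block $u$ to $\Delta^{-r}p$, then $pu$ is tame, since a letter is repeated at the junction. If we append a negative block $u^{-1}=v\Delta^{-1}$, then $pv$ is tame for the same reason, and the product equals $\Delta^{-r-1}\,\overline{pv}$. In both cases the last letter is as required.

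No relation can be applied to $p$, so $p\notin\Delta D$, and hence $w\notin\Delta D$. If $w$ were a power of $\Delta$, then the non-empty positive word $p$ would be a positive power of $\Delta$, which is again impossible.
\end{proof}

In what follows, angle brackets around elements of a group denote the subgroup that they generate. A \emph{syllable} of a word is a maximal factor of the form $x^i$ or $y^i$.

\begin{Lem}\label{lem:dihedral}
Let $H=\langle x^4,y^4\rangle\leq G$, and let $i,j,j',l\in\Z$. Congruences below are modulo $4$.
\begin{thmenumrom}
\item The group $H$ is free on $x^4,y^4$, and $H\cap\langle\Delta\rangle=\{1\}$.
\item If $x^iy^jx^{-l}\in H\langle\Delta^2\rangle$, then $i\equiv l$, and either $j=0$ or $i\equiv j\equiv0$.
\item If $m\geq4$ and $x^iy^jxy^{-j'}x^{-l}\in H$, then either $j=0$ or $i\equiv j\equiv0$.
\item The sets $Hx^iy^j$ and $\Delta^2D$ are disjoint.
\end{thmenumrom}
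\end{Lem}

\begin{proof}
Put $F=\langle x^2,y^2\rangle$ if $m=3$, and $F=\langle x,y^2\rangle$ if $m\geq4$. Reduced words in the given generators of $F$ are tame. By Lemma~\ref{lem:tame}, $F$ is free on these generators and meets $\langle\Delta\rangle$ trivially. This proves (i). It also shows that $F\cap H\langle\Delta^2\rangle=H$, and that an element of $F$ lies in $H$ exactly when every syllable of its reduced word has exponent divisible by $4$. We shall also use the quotient of $G$ by the relations $x^2=y^2=1$. This is the dihedral group of order $2m$, and $H\langle\Delta^2\rangle$ has trivial image in it.

(ii) Put $g=x^iy^jx^{-l}$. The finite quotient shows that $j$ and $i-l$ are even. If $m\geq4$, or if $i$ is even, then $g\in F$, and the conclusion is read off from its syllables. Suppose that $m=3$ and $i$ is odd. From $\Delta^2=xy^2xy^2$ we obtain $xy^2x^{-1}=\Delta^2y^{-2}x^{-2}$, and so
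\[
\Delta^{-j}g=x^{i-1}(y^{-2}x^{-2})^{j/2}x^{1-l}\in F\cap H\langle\Delta^2\rangle=H.
\]
If $j\neq0$, the reduced form of this word has a syllable $y^{\pm2}$, which is impossible. Hence $j=0$ and $i\equiv l$.

(iii) In the finite quotient, none of $xy$, $yx$, $yxy$ lies in $\{1,x\}$. So $j$ and $j'$ are even, and the given word is a word in the generators of $F$. If $j\neq0$, then its reduced form begins with $x^iy^j$, and $y^j$ is a whole syllable. Thus $i\equiv j\equiv 0$.

(iv) After free reduction, an element $g$ of $Hx^iy^j$ is represented by a word in which all syllables, except possibly the last two, have exponent divisible by $4$. Each interior letter of an alternating factor is a whole syllable, and it is neither the first nor the last syllable of the word. So there is at most one such letter. If the word is tame, we are done by Lemma~\ref{lem:tame}. Otherwise $m=3$ and the word has the form $ws^et^\varepsilon s^f$, where $\{s,t\}=\{x,y\}$, $\varepsilon=\pm1$, the exponents $e$ and $f$ have the sign of $\varepsilon$, and $s^e$ is a syllable with $|e|\geq4$. Then
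\[
g=ws^{e-\varepsilon}\Delta^\varepsilon s^{f-\varepsilon}=ws^{e-\varepsilon}t^{f-\varepsilon}\Delta^\varepsilon,
\]
and $ws^{e-\varepsilon}t^{f-\varepsilon}$ is tame. If $g\in\Delta^2D$, this tame word would represent an element of $\Delta^{2-\varepsilon}D\subseteq\Delta D$, contrary to Lemma~\ref{lem:tame}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $G_1$ and $G_2$ be the dihedral Artin groups of the edges $\{a,b\}$ and $\{c,b\}$. We apply Lemma~\ref{lem:dihedral} to $G_1$ with $(x,y)=(a,b)$, and to $G_2$ with $(x,y)=(c,b)$. By part (i) there are homomorphisms
\begin{align*}
\langle a^4,b^4\rangle\times\langle\Delta_{ab}^2\rangle&\to\Z, & a^4&\mapsto1,\quad b^4\mapsto0,\quad\Delta_{ab}^2\mapsto1,\\
\langle c^4,b^4\rangle&\to\Z, & c^4&\mapsto1,\quad b^4\mapsto0.
\end{align*}
Let $K_1\leq G_1$ and $K_2\leq G_2$ be their kernels. Note that $K_2$ is free, with basis
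\begin{equation}\label{eq:basis}
\{c^{n}b^4c^{-n}:n\in4\Z\}.
\end{equation}
For $r=1,2$ let $E_r$ be the set of right cosets of $K_r$ in $G_r$. By Lemma~\ref{lem:dihedral}(ii), each of the equations $K_1a^ib^j=K_1a^lb^{j'}$ and $K_2c^ib^j=K_2c^lb^{j'}$ holds if and only if
\[
i=l,\qquad\text{and}\qquad j=j'\ \text{ or }\ i\equiv j-j'\equiv0\pmod 4.
\]
We may therefore form a set $E=E_1\cup E_2$ from the disjoint union by identifying $K_1a^ib^j$ with $K_2c^ib^j$ for all $i,j\in\Z$. Write $e_i$ for the point $K_1a^i=K_2c^i$, and put $L=\{e_i:i\in\Z\}$.

The two actions of $b$ agree on $E_1\cap E_2$, and together they give a permutation of $E$ which maps each $E_r$ onto itself. Let $a$ act on $E_1$, and $c$ on $E_2$, by right multiplication. For $1<r<k$, let $a_r$ be defined only on $L$, by $e_ia_r=e_{i+1}$.

\begin{Claim}\label{cl:action}
This is a partial action of $S$ on $E$.
\end{Claim}

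\begin{proof}
On $E_1$ the two sides of the relation between $a$ and $b$ are defined and agree. Outside $E_1$ neither $a$ nor $ba$ is defined, so neither side is. The same argument applies to $c$ and $b$, with $E_2$ in place of $E_1$.

Consider the relation between $a_r$ and $a_{r+1}$. Each of $a_1,\dots,a_k$ sends $e_i$ to $e_{i+1}$, so the relation holds on $L$. We show that neither side is defined outside $L$. The letters $a_1,\dots,a_k$ act injectively and map $L$ onto $L$, so they never move a point from outside $L$ into $L$. If $k\geq3$, then one of $a_r,a_{r+1}$ is defined only on $L$, and we are done.

If $k=2$, then $m(a,c)\geq4$, so each side has a factor $aca$. Suppose that a side is defined at a point outside $L$. Let $f\notin L$ be the point at which the middle letter of this factor is applied. Then $f$ is in the image of $a$ and the domain of $c$, while $fc$ is in the image of $c$ and the domain of $a$. So both lie in $E_1\cap E_2$, say $f=K_2c^ib^j$ and $fc=K_2c^lb^{j'}$. This gives $c^ib^jcb^{-j'}c^{-l}\in K_2$. As $m(b,c)\geq4$, Lemma~\ref{lem:dihedral}(iii) shows that $j=0$ or $i\equiv j\equiv0\pmod4$. In either case $f=e_i\in L$, a contradiction.
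\end{proof}

Now put
\[
\rho=\bigl\langle R\cup\{(a^4,\Delta_{ab}^2),(b^4,1)\}\bigr\rangle,\qquad z=\Delta_{bc}^2.
\]
For $n\in N$, Lemma~\ref{lem:powers} and \eqref{eq:line} give $c^n\mathrel{\rho}a^n\mathrel{\rho}\Delta_{ab}^{n/2}$. Hence
\[
c^nb^4\mathrel{\rho}\Delta_{ab}^{n/2}b^4=b^4\Delta_{ab}^{n/2}\mathrel{\rho}\Delta_{ab}^{n/2}\mathrel{\rho}c^n.
\]
Multiplying on the right by $z$, which commutes with $b$ and $c$, we obtain
\begin{equation}\label{eq:loops}
(c^nb^4,c^n)\in\ann(z\rho)\qquad\text{for all }n\in N.
\end{equation}
Let $D$ be the submonoid of $S$ generated by $b$ and $c$. We regard it also as a submonoid of $G_2$.

\begin{Claim}\label{cl:ann}
If $(u,v)\in\ann(z\rho)$ and $u\in D$, then $v\in D$ and $uv^{-1}\in K_2$.
\end{Claim}

\begin{proof}
The two members of each generating pair of $\rho$ agree at $e_0$. By Claim~\ref{cl:action}, it follows that $e_0zu=e_0zv$ in $E\cup\{0\}$. For every $w\in D$, Lemma~\ref{lem:dihedral}(iv) shows that the point $e_0zw=K_2zw$ lies in $E_2\setminus E_1$. At such a point only the letters $b$ and $c$ are defined. So for $s\in S$ we have $e_0zs\neq0$ if and only if $s\in D$. Thus $v\in D$ and $K_2zu=K_2zv$. Since $z$ is central in $G_2$, we conclude that $uv^{-1}\in K_2$.
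\end{proof}

Suppose that $\ann(z\rho)$ has a finite generating set $Y$. Let $J$ be the subgroup of $G_2$ generated by the elements $uv^{-1}$ with $(u,v)\in Y\cap(D\times D)$. By Claim~\ref{cl:ann}, $J$ is a finitely generated subgroup of $K_2$. For $n\in N$, \eqref{eq:loops} provides a $Y$-sequence from $c^nb^4$ to $c^n$. By Claim~\ref{cl:ann} all its terms lie in $D$, which contains the factors of its elements. So each step passes from $ut$ to $vt$ with $u,v,t\in D$, and $(ut)(vt)^{-1}=uv^{-1}\in J$. Multiplying along the sequence gives $c^nb^4c^{-n}\in J$.

Thus $J$ contains infinitely many elements of the basis \eqref{eq:basis}. This is impossible, as the generators of $J$ involve only finitely many of them. Hence $\ann(z\rho)$ is not finitely generated, and $S$ is not right coherent.
\end{proof}

\section{Monoid algebras and the classification}\label{sec:algebras}

Let $K$ be a field. For an $S$-act $A$, the vector space $KA$ with basis $A$ is a right module over the monoid algebra $K[S]$. Recall that a ring is right coherent exactly when finitely generated submodules of its finitely presented right modules are finitely presented. One implication between the two kinds of coherency is elementary and holds for all monoids.

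\begin{Lem}\label{lem:linear}
If $K[S]$ is right coherent, then so is $S$.
\end{Lem}

\begin{proof}
If an act $A$ has presentation $\langle Y\mid Q\rangle$, then $KA$ is the module with generators $Y$ and relators $u-v$ for $(u,v)\in Q$. Let $B=\langle Y\mid Q\rangle$, with $Y$ finite, be a subact of a finitely presented act. Then $KB$ is a finitely generated submodule of a finitely presented module, so it is finitely presented. Hence the relators coming from some finite $Q'\subseteq Q$ suffice. For $B'=\langle Y\mid Q'\rangle$ the natural map $KB'\to KB$ is then an isomorphism, and so is $B'\to B$.
\end{proof}

In the other direction we use the theorem of \AA berg mentioned in the introduction.

\begin{Thm}[\cite{aberg}]\label{thm:aberg}
Let $P$ be the pushout of ring homomorphisms $P_0\to P_1$ and $P_0\to P_2$. Suppose that $P_0$ is right noetherian, that $P_1$ and $P_2$ are right coherent, and that $P$ is flat as a left module over each of $P_0,P_1,P_2$. Then $P$ is right coherent.
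\end{Thm}

\begin{Prop}\label{prop:algebra}
If $\Gamma$ is admissible, then $K[A^+(\Gamma)]$ is right coherent.
\end{Prop}

\begin{proof}
Passing to monoid algebras preserves pushouts, and the algebra of a finitely generated commutative monoid is noetherian. If $S$ is free over $U$, then $K[S]$ is a free left $K[U]$-module with a basis containing $1$. In that case the proof of Proposition~\ref{prop:descent}, read for modules, shows that right coherency passes from $K[S]$ to $K[U]$.

Suppose first that $\Gamma$ is complete. If there is no large edge, the algebra is noetherian. Otherwise we use the notation of Lemma~\ref{lem:complete}. The rules
\[
\alpha^m\to\delta,\qquad\sigma^2\to1,\qquad\alpha\delta\to\delta\alpha,\qquad\sigma\delta\to\delta\sigma
\]
form a complete rewriting system for \eqref{eq:Dhat}. So each element of $\widehat D$ is uniquely a power of $\delta$ followed by a product in which $\sigma$ alternates with elements of $\{\alpha,\dots,\alpha^{m-1}\}$. It follows that $\widehat D\times C$ is free over each of $S_1$, $S_2$ and $U$. By Theorem~\ref{thm:aberg} its algebra is right coherent, and hence so is $K[D\times C]$.

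If $\Gamma$ is not complete, we use induction and apply Theorem~\ref{thm:aberg} to the decomposition \eqref{eq:split}. Flatness is provided by Lemma~\ref{lem:parabolic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reversal of words induces an anti-automorphism of $A^+(\Gamma)$, so (1) and (2) are equivalent. Conditions (4) and (5) are equivalent by Theorem~\ref{thm:GW}. Condition (5) implies (1) and (3) by Propositions~\ref{prop:positive} and \ref{prop:algebra}, and (3) implies (1) by Lemma~\ref{lem:linear}.

It remains to show that (1) implies (5). By Lemma~\ref{lem:parabolic} and Proposition~\ref{prop:descent}, condition (1) passes to induced subgraphs. So it suffices to check that it fails for each graph in Definition~\ref{def:admissible}.
\begin{txitemize}
\item For type (F1), use Proposition~\ref{prop:two} if some label is $2$, and Proposition~\ref{prop:large} otherwise.
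\item For type (F2), use Proposition~\ref{prop:two} if some label is $2$. If all edges are large and two labels equal $3$, use Proposition~\ref{prop:33}. In the remaining case all edges are large and two labels are at least $4$. Call the common vertex of those two edges $c$, and use Proposition~\ref{prop:large}.
\item For type (F3), use Proposition~\ref{prop:F3}.\qedhere
\end{txitemize}
\end{proof}

By Wheeler's theorem, the theory of right $A^+(\Gamma)$-acts therefore has a model companion exactly when $A(\Gamma)$ is a coherent group. We finish with some special cases.

\begin{Cor}\label{cor:braid}
The monoid of positive braids on $n$ strands is coherent if and only if $n\leq3$. An Artin monoid all of whose edges are large is coherent if and only if its graph is a forest.
\end{Cor}

\begin{proof}
For $n\leq3$ the graph of the braid monoid has at most two vertices. For $n\geq4$ it contains a triangle with labels $2,3,3$. If all edges of a graph are large, then its forbidden subgraphs are precisely its induced cycles, triangles included.
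\end{proof}

\begin{Cor}\label{cor:product}
Let $S$ and $T$ be coherent Artin monoids. Then $S\times T$ is coherent if and only if $S$ or $T$ is commutative.
\end{Cor}

\begin{proof}
The graph of $S\times T$ is obtained by joining each vertex for $S$ to each vertex for $T$ by an edge labelled $2$. If neither monoid is commutative, this graph has a subgraph of type (F3). If $T$ is commutative, then each of its vertices is joined to all other vertices by edges labelled $2$. No graph of type (F1)--(F3) has such a vertex, so the graph of $S\times T$ is admissible.
\end{proof}

\begin{Rem}
In Theorem~\ref{thm:amalgam} it is not enough to assume that $U$ is right coherent. Let $F$ be the free monoid of rank two and $C$ the free monoid of rank one. Then $F\times F=(F\times C)*_F(F\times C)$, and both factors are free over $F$. By Theorem~\ref{thm:main}, the monoids $F$ and $F\times C$ are coherent, whereas $F\times F$ is not.
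\end{Rem}

Our proof compares the monoid with the group only by way of their common graph. It would be interesting to have a direct explanation.

\begin{qn}
Is a Garside monoid right coherent if and only if its group of fractions is a coherent group?
\end{qn}

Kazachkov \cite{kazachkov} has recently shown that a right-angled Artin group has decidable subgroup membership problem if and only if it is coherent. For a group, that problem is the same as the word problem for its finitely presented acts.

\begin{qn}
Is an Artin monoid coherent if and only if all its finitely presented acts have decidable word problem?
\end{qn}

\end{document}
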